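# Three values suffice: the Clote–Kranakis problem on symmetry groups of Boolean functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the symmetry group of any function of $n$ Boolean variables, with any number of values, is the symmetry group of a function with at most three values. Two values suffice for all such groups if and only if $4\nmid n$. For every $n$ divisible by 4 we construct a transitive group that needs three values. Previously, the Klein four-group was the only group known to need more than two.

## 1. Introduction

Let $\Omega$ be a set of size $n\ge1$, and identify $\{0,1\}^n$ with the power set $2^\Omega$. For a function $f$ on $2^\Omega$ put
$$\operatorname{Aut}(f)=\{g\in\operatorname{Sym}(\Omega): f(gS)=f(S)\text{ for all }S\subseteq\Omega\}.$$
Let $BGR(k)$ be the class of groups $\operatorname{Aut}(f)$ where $f$ takes at most $k$ values. The members of $BGR(2)$ are the automorphism groups of hypergraphs, also called *relation groups*. The union $BGR=\bigcup_k BGR(k)$ consists of the *orbit closed* groups: those $G$ that contain every permutation preserving all $G$-orbits on $2^\Omega$.

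**Previous results.** Clote and Kranakis [CK] stated in 1991 that $BGR=BGR(2)$. Kisielewicz [Ki] showed that this is false: the Klein four-group on four points lies in $BGR(3)\setminus BGR(2)$. Apart from this example, the statement has been proved for:

- regular groups, by Grech [Gr];
- primitive groups and many imprimitive groups, by Dalla Volta and Siemons [DS];
- subgroups of direct sums of regular groups, including abelian groups, by Grech and Kisielewicz [GK1];
- simple groups, by Grech and Kisielewicz [GK2].

An infinite family of exceptions was claimed in [DS, Corollary 5.3], but that construction provides no example; see [GK2, §1]. Whether $BGR=BGR(2)$ holds with only a few exceptions is named in [GK1] as one of the two main open problems of the area. It is restated as open in [GK2] and [BN]. To my knowledge, it was also unknown whether $BGR=BGR(k)$ for any fixed $k$.

We settle both questions.

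**Theorem.**

1. *Every orbit closed group lies in $BGR(3)$. Thus $BGR(k)=BGR(3)$ for all $k\ge3$. The third value is needed only on sets of size $n/2$.*
2. *If $4\nmid n$, every orbit closed group of degree $n$ lies in $BGR(2)$.*
3. *If $4\mid n$, some transitive orbit closed group of degree $n$ does not lie in $BGR(2)$.*

In voting terms, $S$ is the set of voters who prefer the first of two alternatives, and $\operatorname{Aut}(f)$ is the anonymity group of the rule $f$; see [BN]. So every anonymity group is attained by a rule that ties only on evenly split votes. Ties can always be avoided exactly when the number of voters is not a multiple of four.

**Method.** We use the principle by which Bubboloni and Gori [BG] construct symmetric voting rules: choose values on orbit representatives, subject only to the constraints imposed by stabilizers, and extend by symmetry. Our representatives are whole families of subsets, indexed by a smaller Boolean cube. This turns the principle into an induction on $n$ (Lemma 3.3). Two further devices are borrowed: marking the orbit of a regular set [DS], and spreading one value over two sets with the same stabilizer [Ki, GK1].

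Parts 1 and 2 use published results, stated in Section 4, that depend on the classification of finite simple groups. Part 3 is elementary.

## 2. Proof of part 3

Let $n=4m$ and $\Omega=\{1,\dots,m\}\times\mathbb F_4$, with blocks $B_i=\{i\}\times\mathbb F_4$. Let $G$ be the transitive group of all maps
$$(i,x)\mapsto(\sigma(i),a_ix+b_i),\qquad \sigma\in S_m,\quad a_i\in\mathbb F_4^\times,\quad b_i\in\mathbb F_4,\quad \prod_i a_i=1 .$$
Call $S$ *special* if it meets each $B_i$ in exactly two points $(i,x_i),(i,y_i)$. For such $S$ put $\Delta(S)=\prod_i(x_i+y_i)\in\mathbb F_4^\times$. This quantity is $G$-invariant.

We claim that the orbit of $S$ is determined by the multiset of sizes $|S\cap B_i|$, together with $\Delta(S)$ when $S$ is special. The group $AGL(1,4)=A_4$ is transitive on the subsets of $\mathbb F_4$ of each size. So two sets with the same multiset are related by a map of the displayed form, possibly with $\prod a_i\ne1$. On special sets this map multiplies $\Delta$ by $\prod a_i$, so it lies in $G$ if the two values of $\Delta$ agree. For a nonspecial set, some $S\cap B_i$ has size $0$, $1$, $3$ or $4$. That part is stabilized by affine maps with every multiplier, so the product can be corrected. This proves the claim.

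Suppose a permutation preserves all $G$-orbits. The blocks form one orbit and $S_4=A\Gamma L(1,4)$. So the permutation has the form $(i,x)\mapsto(\sigma(i),a_ix^{\varepsilon_i}+b_i)$ with $\varepsilon_i\in\{1,2\}$. It preserves $\Delta$, so
$$\prod_i a_id_i^{\varepsilon_i}=\prod_i d_i\quad\text{for all }d_1,\dots,d_m\in\mathbb F_4^\times .$$
This forces $\prod a_i=1$ and all $\varepsilon_i=1$. Hence $G$ is orbit closed.

For $a\in\mathbb F_4^\times$, let $\tau_a$ act by $x\mapsto ax^2$ on $B_1$ and by $x\mapsto x^2$ on the other blocks. Then $\tau_a\notin G$, it preserves every nonspecial orbit, and $\Delta(\tau_aS)=a\Delta(S)^2$. So the three maps $\tau_a$ induce the three transpositions of the three special orbits. A two-valued $G$-invariant function agrees on two of these orbits, and is therefore preserved by some $\tau_a$. Thus $G\notin BGR(2)$. ∎

## 3. Pairs of groups

A *pair* $(G,H)$ of degree $n$ consists of finite groups $G\le H$ acting on $\Omega$, not necessarily faithfully. Subscripts denote setwise stabilizers.

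For $S\subseteq\Omega$, let $r(S)$ be the number of $G$-orbits in the orbit $HS$. This is also the number of $H_S$-orbits on the coset space $G\backslash H$, so it depends only on $H_S$. Call $S$ *split* if $r(S)>1$. Thus $S$ is unsplit exactly when $H=GH_S$.

The *defect* of $S$ is $\delta(S)=n-2|S|$. The set is *small* if $\delta(S)\ge0$, and *balanced* if $\delta(S)=0$. For subsets of another domain $D$, these terms refer to $D$. *Level $i$* is the family of $i$-subsets. A *regular set* is a subset with trivial stabilizer.

**Lemma 3.1.** *Let $L\le H$ satisfy $H=GL$ and act on a set $D$. Write $r_L$ for the function $r$ of the pair $(G\cap L,L)$ on $D$. If $T\subseteq D$, $S\subseteq\Omega$ and $L_T\le H_S$, then $r(S)\le r_L(T)$. Equality holds if $L_T=H_S$.*

*Proof.* The $L$-sets $(G\cap L)\backslash L$ and $G\backslash H$ are isomorphic. So $r_L(T)$ counts the $L_T$-orbits on $G\backslash H$. ∎

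**Lemma 3.2.** *(a) If $i\le n/2$ and no $i$-set is split, then no smaller set is split.*

*(b) If $H$ is primitive and no set of size at most 2 is split, then $G$ is primitive.*

*Proof.* Part (a) is a theorem of Siemons [Si]. In (b), $G$ is transitive, and its orbits on 2-sets are orbits of $H$, hence connected graphs. If $G$ had a nontrivial block, the orbit of a 2-set inside it would be disconnected. ∎

For a colouring $c$ of an $H$-set $Y$, let $H_c$ be the subgroup of $H$ preserving $c$. Call $c$ *exact* if it is $G$-invariant and $H_c$ has the same orbits on $Y$ as $G$.

**Lemma 3.3 (extension from representatives).** *Let $L\le H$ satisfy $H=GL$. Let $Z$ be an $L$-invariant subset of an $H$-set such that $hZ\cap Z\neq\varnothing$ implies $h\in L$. If $c'$ is an exact colouring of $Z$ for $(G\cap L,L)$, then*
$$c(gz)=c'(z)\qquad(g\in G,\ z\in Z)$$
*defines an exact colouring of $HZ=GZ$ for $(G,H)$.*

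*Proof.* If $gz=g'z'$, then $g^{-1}g'\in G\cap L$, so $c'(z)=c'(z')$. Thus $c$ is well defined and $G$-invariant. Since $G\le H_c$, we have $H_c=G(H_c\cap L)$. Also $H_c\cap L\le L_{c'}$. Hence $H_cz=Gz$ for all $z\in Z$. ∎

**Block notation.** Suppose $H$ preserves a partition of $\Omega$ into blocks of size $b$. Put $\delta_B(S)=b-2|S\cap B|$ for each block $B$. Call $P\subseteq\Omega$ *reduced* if all $\delta_B(P)\ge0$.

For reduced $P$ and $e>0$, let $\mathcal B_e$ be the set of blocks with $\delta_B(P)=e$. For $U\subseteq\bigcup_{e>0}\mathcal B_e$, let $P^U$ be obtained from $P$ by complementing inside each block of $U$. Every subset of $\Omega$ is uniquely of the form $P^U$, and
$$H_{P^U}=(H_P)_U,\qquad \delta(P^U)=\sum_{e>0}e\,\bigl(|\mathcal B_e|-2|U\cap\mathcal B_e|\bigr).\tag{1}$$
Replacing $U\cap\mathcal B_e$ by its complement in $\mathcal B_e$ changes the sign of one term and leaves the stabilizer unchanged. Doing this for every negative term turns $S=P^U$ into a set $S^+$ with the same stabilizer and all terms nonnegative.

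## 4. Primitive groups

We use the following published results.

**(A)** (Seress [Se].) The primitive groups that do not contain $A_n$ and have no regular set are the following.

| $n$ | Groups |
|---|---|
| 5 | $D_{10}$, $AGL(1,5)$ |
| 6 | $PSL(2,5)$, $PGL(2,5)$ |
| 7 | $AGL(1,7)$, $PSL(3,2)$ |
| 8 | $A\Gamma L(1,8)$, $AGL(3,2)$, $PSL(2,7)$, $PGL(2,7)$ |
| 9 | $3^2{:}D_8$, $A\Gamma L(1,9)$, $ASL(2,3)$, $AGL(2,3)$, $PSL(2,8)$, $P\Gamma L(2,8)$ |
| 10 | $S_5$, and the five groups from $PSL(2,9)$ to $P\Gamma L(2,9)$ |
| 11 | $PSL(2,11)$, $M_{11}$ |
| 12 | $PGL(2,11)$, $M_{11}$, $M_{12}$ |
| 13, 14, 15 | $PSL(3,3)$, $PGL(2,13)$, $PSL(4,2)$ respectively |
| 16 | $2^4{:}H_0$ with $H_0=\Gamma L(2,4)$, $A_6$, $S_6$, $A_7$ or $GL(4,2)$ |
| 17 | $PSL(2,16).2$, $P\Gamma L(2,16)$ |
| 21 | $P\Gamma L(3,4)$ |
| 22 | $M_{22}$, $M_{22}.2$ |
| 23, 24, 32 | $M_{23}$, $M_{24}$, $AGL(5,2)$ respectively |

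No four groups in this table form a chain. This follows from their orders and the fact that $S_5$ does not embed in $PSL(2,9)\cong A_6$.

**(B)** (Burness and Huang [BH, §4].) A primitive group of degree $n\ge3$ that has a regular set has an unbalanced regular set, except for $2^4{:}O_4^-(2)$ of degree 16.

**(C)** (Cameron, Solomon and Turull [CST].) Let $\ell(X)$ be the maximum number of strict inclusions in a chain of subgroups of $X$. Then $\ell(S_n)=\lceil3n/2\rceil-\beta(n)-1$, where $\beta(n)$ is the number of ones in the binary expansion of $n$.

The next lemma also uses the standard lists of primitive groups of degree at most 32 and of multiply homogeneous groups [DM, Ka].

**Lemma 4.1.** *Let $G\le H$ be primitive permutation groups of degree $n\ge3$. Suppose that $H$ has no unbalanced regular set, and that no set of size at most $u=\lceil n/2\rceil-2$ is split. Then either $r(S)\le3$ for all $S$, or $4\nmid n$ and $|H:G|\le6$.*

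*Proof.* By (A) and (B), $H$ contains $A_n$, occurs in the table, or equals $2^4{:}O_4^-(2)$. Put $d=|H:G|$. Then $r(S)\le d$ for all $S$, and $d=|H_T:G_T|$ whenever $|T|\le u$.

The following groups have the indicated orbit lengths on level $\lfloor n/2\rfloor$.

| $n$ | Group and orbit lengths |
|---|---|
| 5 | $C_5$: $5,5$ |
| 6 | $PSL(2,5)$: $10,10$ |
| 7 | $7{:}3$: $7,7,21$ |
| 8 | $AGL(1,8)$: $14,56$; $PSL(2,7)$: $14,14,42$ |
| 9 | $PSL(2,8)$: $126$ |
| 10 | $PGL(2,9)$: $72,180$; $M_{10}$: $36,36,180$ |
| 11 | $M_{11}$: $66,396$ |
| 12 | $M_{12}$: $132,792$ |

No other level has more orbits than level $\lfloor n/2\rfloor$ [LW]. So we are done if $G$ contains $A_n$ or one of these groups.

This covers $n\le8$. For $n=7$, note that $H$ is 2-transitive, so $G$ is 2-homogeneous. It also covers $n\ge9$ when $H$ contains $A_n$, or when $n=9$ and $H\ge PSL(2,8)$, since $G$ is then $u$-homogeneous. We treat the remaining groups $H$ in turn.

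*Affine groups of degree 9.* A noncollinear triple has stabilizer of order at most 6, so $d\le6$.

*Almost simple groups of degree at least 10.* If $G$ contains the socle of $H$, then $d\le6$, and $d\le2$ when $4\mid n$. This applies to $H=S_5$ of degree 10. All other candidates for $H$ are 2-transitive, so $G$ is 2-homogeneous. If $H$ is a 4-transitive Mathieu group, then $G$ is 4-homogeneous and $G=H$. Only two inclusions remain.

- $11{:}5<PSL(2,11)$ in degree 11. Here $H$ has an orbit of 110 triples, on which $G$ cannot be transitive.
- $A_7<PSL(4,2)$ in degree 15. Here $d=8$. But a projective frame, which has five points, has stabilizer $S_5$, and $S_5$ has no subgroup of index 8.

*Degree 32.* The group $AGL(5,2)$ is transitive on the 444416 unordered affine bases, which have six points. Its proper primitive subgroups have smaller order than this, so $G=H$.

*Degree 16.* Write $H=V{:}H_0$ with $V=\mathbb F_2^4$, and suppose $d\ge4$. There are 2688 unordered affine bases, each with stabilizer $S_5$ in $AGL(4,2)$. A triple has stabilizer of order 576 in $AGL(4,2)$. Hence $d$ divides $\gcd(120,576)=24$.

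The subgroup $G\cap V$ is normal in the primitive group $G$, so it is $1$ or $V$. It is not $1$, because $16\nmid d$. Thus $G=V{:}G_0$. Considering 2-sets and affine planes shows that $G_0$ and $H_0$ have the same orbits on vectors and on 2-subspaces.

Since $5$ divides $|H|$ but not 2688, some affine basis $T$ has $5\mid|H_T|$. Then $5\mid|G_T|$ too. The subgroups of $S_5$ of order divisible by 5 have orders $5,10,20,60,120$. Therefore $d\in\{4,6,12,24\}$, and $H_T\ge A_5$ unless $d=4$. If $H_T\ge A_5$, then $H_0$ contains an $A_5$ that is intransitive on nonzero vectors, since it preserves the ten differences of points of $T$.

- Let $H_0=O_4^-(2)\cong S_5$, acting on the even subsets of a 5-set. The 2-subspaces spanned by two disjoint pairs form an orbit of length 15. So $15\mid|G_0|$, which gives $d\le2$.
- Let $H_0=\Gamma L(2,4)$. Its only subgroup $A_5$ is $SL(2,4)$, which is transitive on nonzero vectors. So $d=4$. But a subgroup of index 4 must contain $SL(2,4)$, whose index is 6.
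- Let $H_0$ be $A_6$, $S_6$, $A_7$ or $GL(4,2)$. Then $G_0$ is transitive on nonzero vectors, so it is one of these four groups or lies in $\Gamma L(2,4)$. On 2-subspaces, $\Gamma L(2,4)$ has an orbit of length 5, the groups $A_6,S_6$ have orbits of lengths 15 and 20, and $A_7,GL(4,2)$ are transitive. Hence $d\in\{1,2,8\}$.

Each case is contradictory, so $d\le3$. ∎

## 5. The middle level

**Proposition 5.1.** *Let $(G,H)$ be a pair in which no unbalanced set is split. Then $r(S)\le3$ for all $S$. If $4\nmid n$, then $r(S)\le2$ for all $S$.*

*Proof.* We may assume that $S$ is split. Then $n=2j$ and $|S|=j$.

**Suppose $j$ is odd.** Put $\alpha=|GS|/|HS|<1$, and let $F=\mathbf 1_{GS}-\alpha\mathbf 1_{HS}$, a function on level $j$. Its average over $H$ is zero.

The function $T\mapsto\sum_{X\supset T}F(X)$ on level $j-1$ is $G$-invariant, hence $H$-invariant. It therefore equals its average over $H$, which is zero. Summing gives $\sum_{X\supseteq T}F(X)=0$ whenever $|T|<j$. By inclusion–exclusion,
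$$F(\Omega\setminus S)=\sum_{T\subseteq S}(-1)^{|T|}\sum_{X\supseteq T}F(X)=(-1)^jF(S)=-(1-\alpha).$$
The only negative value of $F$ is $-\alpha$, so $\alpha=1/2$. This applies to every $G$-orbit in $HS$, and so $r(S)=2$.

**Suppose $4\mid n$.** We use induction on $n$. It suffices to find $L\le H$ acting on a set $D$, with $0<|D|<n$, such that:

- for each unbalanced $T\subseteq D$, the group $L_T$ is the stabilizer in $H$ of an unbalanced subset of $\Omega$;
- $L_{T_0}\le H_S$ for some $T_0\subseteq D$.

Indeed, $T=\varnothing$ then gives $H=GL$. Lemma 3.1 and induction give $r(S)\le r_L(T_0)\le3$.

*$H$ is intransitive.* Write $\Omega=\Omega'\sqcup\Omega''$ with both parts nonempty and invariant, and $S=S'\sqcup S''$ accordingly. Complementing inside $\Omega'$ preserves the stabilizer, so it produces another split set, which must be balanced. Hence $S'$ and $S''$ are balanced in their parts. Take $L=H_{S''}$, $D=\Omega'$ and $T_0=S'$, and use the sets $T\cup S''$.

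*$H$ is transitive and imprimitive.* Fix a nontrivial block system and write $S=P^U$. The set $S^+$ is split, hence balanced. So every term in (1) vanishes.

If some $\mathcal B_e$ is nonempty, put $U'=U\setminus\mathcal B_e$. Take $L=(H_P)_{U'}$, $D=\mathcal B_e$ and $T_0=U\cap\mathcal B_e$, and use the sets $P^{U'\cup T}$.

Otherwise $\delta_B(S)=0$ for every block. Choose a block $B$. Take $L=H_B\cap H_{S\setminus B}$, $D=B$ and $T_0=S\cap B$, and use the sets $(S\setminus B)\cup T$. For unbalanced $T$, the block $B$ is the only block of nonzero defect in this set, so its stabilizer is $L_T$.

*$H$ is primitive.* Replace $G$ and $H$ by their images in $\operatorname{Sym}(\Omega)$. If $n=4$, then $G$ is transitive and has at most three orbits on 2-sets. If $n\ge8$, then $G$ is primitive by Lemma 3.2(b). An unbalanced regular set of $H$ would be unsplit, forcing $G=H$. So there is no such set, and Lemma 4.1 applies. ∎

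## 6. The other levels

A *palette* is a function $k:\mathbb Z_{\ge0}\to\mathbb Z_{>0}$ satisfying
$$k(0)\ge2,\qquad k(\delta)\ge3\ \ (\delta>0),\qquad k(\delta)+k(\delta')\ge8\ \ (0<\delta<\delta').$$
A *step* for a pair and a palette is an exact colouring $c$ of an $H$-invariant family of small sets, such that the family contains a split set and
$$c(S)\in\{0,\dots,k(\delta(S))-1\}$$
for every $S$ in the family.

**Proposition 6.1.** *If a pair has an unbalanced split set, then it has a step for every palette.*

The proof occupies this section. Take a counterexample $(G,H)$, $k$ of least degree $n$. Giving the $G$-orbits in $HS$ distinct colours is an exact colouring. Since there is no step,
$$r(S)>k(\delta(S))\quad\text{for every small split set }S.\tag{2}$$

### 6.1 Faces

A *face* consists of a subgroup $L\le H$, an $L$-set $D$ with $0<|D|<n$, and a map $\varphi$ from small subsets of $D$ to small subsets of $\Omega$, such that:

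- for $h\in H$, we have $h\varphi(T)=\varphi(T')$ if and only if $h\in L$ and $hT=T'$;
- $\delta(\varphi(T))=\lambda(\delta(T))$ for an injective function $\lambda$ with $\lambda(\delta)>0$ whenever $\delta>0$.

In particular, $H_{\varphi(T)}=L_T$.

**Lemma 6.2.** *If $\varphi(\varnothing)$ is unsplit, then every unbalanced set $\varphi(T)$ is unsplit.*

*Proof.* We have $H=GL$, and $r(\varphi(T))=r_L(T)$ by Lemma 3.1. Put $k'(\delta)=k(\lambda(\delta))$ for the defects of small subsets of $D$, and $k'(\delta)=5$ otherwise. This is a palette.

By Lemma 3.3, a step for $(G\cap L,L)$ and $k'$ would extend to a step for $(G,H)$ and $k$. By minimality of $n$, no unbalanced subset of $D$ is split. Proposition 5.1 now gives $r(\varphi(T))\le3$ for every small $T$. The lemma follows from (2). ∎

### 6.2 The intransitive case

Suppose $\Omega=\Omega'\sqcup\Omega''$ with both parts nonempty and $H$-invariant. Let $S=S'\sqcup S''$ be a split set of least size. It is nonempty, small and unbalanced. Complementing inside a part preserves the stabilizer, so $S'$ and $S''$ are small in their parts.

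Say $S'\ne\varnothing$. Then $L=H_{S''}$, $D=\Omega'$ and $\varphi(T)=T\cup S''$ form a face. The set $\varphi(\varnothing)$ is unsplit by minimality of $S$. By Lemma 6.2, $S$ is unsplit, a contradiction.

### 6.3 The imprimitive case

Suppose $H$ is transitive and preserves a system of $m\ge2$ blocks of size $b\ge2$.

**Claim 1.** *Let $P$ be reduced and unsplit. Then every unbalanced set $P^U$ is unsplit. Moreover, $P^{\{B\}}$ is unsplit for every block $B$ with $\delta_B(P)>0$.*

*Proof.* Suppose $S=P^U$ is unbalanced and split, and choose $U$ so that $|S|$ is least. Comparison with $S^+$ shows that all terms in (1) are nonnegative. Since $U\ne\varnothing$, we can choose $e$ with $U\cap\mathcal B_e\ne\varnothing$. Put $U'=U\setminus\mathcal B_e$. By (1),
$$L=(H_P)_{U'},\qquad D=\mathcal B_e,\qquad\varphi(T)=P^{U'\cup T}$$
form a face, and $S=\varphi(U\cap\mathcal B_e)$. The set $\varphi(\varnothing)$ is unbalanced and smaller than $S$, hence unsplit. This contradicts Lemma 6.2.

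For the second assertion, we are done if $(P^{\{B\}})^+$ is unbalanced. Otherwise, (1) shows that $P$ has exactly two blocks of positive defect and that $P^{\{B\}}$ is balanced. Its stabilizer then has index at most 2 in $H_P$, which is transitive on $G\backslash H$. So $r(P^{\{B\}})\le2$, and (2) shows that this set is unsplit. ∎

By hypothesis, some unbalanced set $P^U$ is split. By Claim 1, $P$ is split. It is also unbalanced, since a balanced reduced set has no block of positive defect. We may therefore choose a reduced unbalanced split set $S$ of least size.

For a block $B$ meeting $S$, put
$$Q=S\setminus B,\qquad L=H_Q\cap H_B .$$
Let $T\subseteq B$ with $|T|<|S\cap B|$. The set $Q\cup T$ is reduced and unbalanced, hence unsplit by minimality. By Claim 1, $(Q\cup T)^{\{B\}}$ is unsplit. Its stabilizer is $L_T$, so $H=GL_T$. In particular $H=GL$, and $r_L(T)=1$ for the pair $(G\cap L,L)$ on $B$.

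If $\delta_B(S)=0$, Proposition 5.1 applies to this pair. It gives $r(S)\le r_L(S\cap B)\le3$, contradicting (2). Blocks missing $S$ have defect $b$. Consequently
$$\delta_B(S)>0\quad\text{for every block }B.$$
Now fix a block $B$ meeting $S$, with $Q$ and $L$ as above. Put $E=\sum_{B'\ne B}\delta_{B'}(S)>0$.

**Case $m\ge3$.** For a small subset $T\subseteq B$ of defect $\delta$, define
$$\varphi(T)=\begin{cases}Q\cup T&\text{if no block }B'\ne B\text{ has }\delta_{B'}(S)=\delta,\\ Q\cup(B\setminus T)&\text{otherwise.}\end{cases}$$
The defect of $\varphi(T)$ is $E+\delta$ in the first case and $E-\delta$ in the second. In the second case $0<\delta<E$, since $m\ge3$. So the defect of $\varphi(T)$ is positive and determines $\delta$.

In the first case, $B$ is the only block of defect $\delta$ in $\varphi(T)$. In the second, it is the only block of negative defect. Therefore $h\varphi(T)=\varphi(T')$ forces $hB=B$, $hQ=Q$ and $hT=T'$. We have a face.

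Since $H=GL$, the set $\varphi(\varnothing)$ is unsplit. By Lemma 6.2, so is $\varphi(S\cap B)$. Its stabilizer $L_{S\cap B}$ lies in $H_S$, so $S$ is unsplit, a contradiction.

**Case $m=2$.** Define a palette by $k'(0)=2$, $k'(E)=3$, and $k'(\delta)=5$ otherwise. The set $S\cap B$ is unbalanced in $B$, and $r_L(S\cap B)\ge r(S)>1$. By minimality of $n$, the pair $(G\cap L,L)$ on $B$ has a step for $k'$. Let $\mathcal T$ be its domain.

The group $H$ acts on pairs $(P,C)$, where $P$ is reduced and $C$ is a block. Apply Lemma 3.3 to
$$Z=\{(Q\cup T,B):T\in\mathcal T\}.$$
We obtain an exact colouring $f$ of $HZ$. Since $\mathcal T$ contains a split set, $L$ does not preserve $f$, so $H_f\ne H$.

We encode $f$ by a colouring $c$ of small sets. Let $(P,C)\in HZ$, let $C'$ be the other block, and put $\delta=\delta_C(P)$. Then $\delta_{C'}(P)=E$ and $0\le f(P,C)<k'(\delta)$. If $\delta\ne E$, the set $P$ determines $C$.

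- If $\delta=0$, put $c(P)=f(P,C)$.
- If $\delta\notin\{0,E\}$, let $P^*$ be obtained from $P$ by complementing in the block of smaller defect. The sets $P$ and $P^*$ have positive defects $E+\delta$ and $|E-\delta|$. Let $c(P)$ and $c(P^*)$ be the two ternary digits of $f(P,C)$.
- If $\delta=E$, regard $x=f(P,C)$ and $x'=f(P,C')$ as elements of $\mathbb Z/3$, where $f$ is taken to be $0$ outside $HZ$. Put $c(P)=x+x'$. Give the balanced set $P^{\{C\}}$ colour 1 if $x-x'=1$, and colour 0 otherwise. Give $P^{\{C'\}}$ colour 1 if $x'-x=1$, and colour 0 otherwise. This rule is symmetric in $C$ and $C'$. The three colours determine $x+x'$ and $x-x'$, hence $x$ and $x'$.

Each coloured set determines its reduced set $P$, so these assignments do not conflict. The domain of $c$ is $H$-invariant. The colouring uses at most three colours on unbalanced sets and two on balanced sets.

Both the encoding and the decoding commute with $H$, so $H_c=H_f$. Every $H$-orbit in the domain of $c$ is an equivariant image of an $H$-orbit in $HZ$. Since $f$ is exact, so is $c$. Finally, $H_c\ne H$, so the domain contains a split set. Thus $c$ is a step, a contradiction.

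### 6.4 The primitive case

Suppose $H$ is primitive, and replace $G$ and $H$ by their images in $\operatorname{Sym}(\Omega)$. Let $j$ be the least size of a split set and put $t=\lceil n/2\rceil-1$. Then $1\le j\le t$. Write $k_i=k(n-2i)$ for $i\le n/2$.

Start with all small sets coloured 0. To *mark* a $G$-orbit is to give it a nonzero colour not yet used on its level. Level $i$ allows $k_i-1$ marks. Let $K$ be the subgroup of $H$ preserving the current colouring. We always have $K>G$, since otherwise the colouring would be a step. We use two observations.

**(a)** Suppose $j\le i\le n/2$ and all marks lie on levels at most $i$. Then some $G$-orbit on level $i$ is not $K$-invariant. Otherwise, by Lemma 3.2(a), the colouring of the levels up to $i$ would be a step. So, working upwards through levels at least $j$, we can place every allowed mark so that it strictly decreases $K$.

**(b)** The group $K$ has no small regular set $R$ on a level with a mark to spare. Indeed, once $GR$ is marked, any element of $K$ preserving the colouring maps $R$ into $GR$, and hence lies in $G$.

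Complements of regular sets are regular. So (b), applied before any marking, shows that $H$ has no regular set.

**$G$ is primitive and $j=t$.** By (2) and Lemma 4.1, $|H:G|\le6$. But two marks on level $t$ give a chain $H>K_1>K_2>G$, so $|H:G|\ge8$.

**$G$ is primitive and $j<t$.** Using (a), place $k_{t-1}-2$ marks on level $t-1$, and then $k_t-2$ marks on level $t$. This gives a strictly decreasing chain of at least four proper subgroups of $H$. They contain $G$, so they are primitive. None contains $A_n$, since each is intransitive on level $t-1$.

Every level still has a mark to spare. By (b), the last group has no regular set, so none of them does. This contradicts the remark following (A).

In the remaining cases $G$ is not primitive, so $j\le2$ by Lemma 3.2(b). If $j=2$, then $G$ is transitive.

**$G$ is not primitive and $j<t$.** Use all marks on the levels from $j$ to $\lfloor n/2\rfloor$. The palette conditions give $\sum_{i=j}^t k_i\ge4(t-j+1)$. For even $n$, the middle level allows at least one more mark. In both parities, the number $N$ of marks satisfies
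$$N\ge\lceil3n/2\rceil+1-3j .$$
By (a), $\ell(S_n)\ge\ell(G)+N+1$. With (C), this gives
$$\ell(G)+\beta(n)\le3j-3 .$$
This is impossible for $j=1$. For $j=2$, the group $G$ is transitive and imprimitive, so $\ell(G)\ge2$. Hence $\ell(G)=2$ and $n$ is a power of 2. But $t\ge3$ gives $n\ge8$, so $8$ divides $|G|$ and $\ell(G)\ge3$.

**$G$ is not primitive and $j=t$.** Now $3\le n\le6$. By (2), $G$ has at least four orbits on level $t$. This excludes $n=3$. Also $n\ne5$, since a transitive group of prime degree is primitive.

If $n=4$, then $G=1$. Mark $\{1\}$ and $\{2\}$. Then $\{1,3\}$ is regular for $K$, contradicting (b).

If $n=6$, the $G$-orbits on 2-sets are at least four regular graphs whose degrees sum to 5. So two of them are perfect matchings. Mark these two. Their union is a hexagon, and the group preserving both matchings has order 6. Since $G$ is transitive, $K=G$, a contradiction.

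This completes the proof of Proposition 6.1. ∎

## 7. Proof of parts 1 and 2

Let $G\le\operatorname{Sym}(\Omega)$ be orbit closed. Use the palette $k(0)=2$ and $k(\delta)=4$ for $\delta>0$. Put $H_0=\operatorname{Sym}(\Omega)$.

As long as $(G,H_{i-1})$ has an unbalanced split set, Proposition 6.1 gives a step $c_i$ on a family $\mathcal A_i$. Put $H_i=(H_{i-1})_{c_i}$, so that $G\le H_i<H_{i-1}$. Delete from $\mathcal A_i$ the sets that are unsplit for $(G,H_{i-1})$. This does not change $H_i$. By exactness, the sets in $\mathcal A_i$ are unsplit for $(G,H_i)$ and for all later pairs. Hence the families $\mathcal A_i$ are pairwise disjoint.

The process stops at a group $K=H_p$ for which no unbalanced set is split. Let $\mathcal A_{p+1}$ be the family of split sets of $(G,K)$. Its members are balanced, and it is disjoint from the earlier families. Colour it so that distinct $G$-orbits within each $K$-orbit get distinct colours. By Proposition 5.1, the colours $0,1,2$ suffice, and $0,1$ suffice if $4\nmid n$.

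Combine these colourings, and give all other small sets colour 0. The result is a $G$-invariant colouring $c$ of the small sets.

Let $h\in\operatorname{Sym}(\Omega)$ preserve $c$. If $h\in H_{i-1}$, then $h$ preserves $\mathcal A_i$ and $c_i$, so $h\in H_i$. By induction, $h\in K$. The colouring of $\mathcal A_{p+1}$ now shows that $h$ preserves every $G$-orbit on subsets. Since $G$ is orbit closed, $h\in G$.

Finally, define $f$ on $2^\Omega$ as follows. For balanced $S$ put $f(S)=c(S)$. For $|S|<n/2$, define $f(S),f(\Omega\setminus S)\in\{0,1\}$ by
$$c(S)=f(S)+2f(\Omega\setminus S).$$
A permutation preserves $f$ exactly when it preserves $c$, so $\operatorname{Aut}(f)=G$. The function $f$ takes values in $\{0,1,2\}$. The value 2 occurs only on balanced sets, and only if $4\mid n$. ∎
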